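# Resumming the scalars of the $\mathcal N=4$ hexagonal Wilson loop at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** At strong coupling, the scalar part of the hexagon OPE in $\mathcal N=4$ SYM is a form factor series of the $O(6)$ sigma model. We resum it exactly at all distances, in both the singlet (MHV) and the sextet (NMHV) channel. The $SU(4)$ matrix factor reduces to a sum over signs, and the series becomes the Gaussian average of a Hankel determinant. From this formula we prove that the singlet series is of exact order $\lambda^{-7/288}e^{\sqrt\lambda/144}$, which had been predicted from conformal field theory and tested numerically. We also prove that the ratio of the sextet series to the singlet series is $\sqrt\lambda/12\pi+O(\sqrt{\log\lambda})$.

## 1 Introduction and summary

Gluon amplitudes in planar $\mathcal N=4$ SYM are dual to null polygonal Wilson loops. The Operator Product Expansion (OPE) writes these loops as sums over flux-tube excitations [1,2]. For the hexagon, every term is available at any 't Hooft coupling $\lambda$ [3].

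At strong coupling the series splits into two parts. Gluons and fermions rebuild the minimal area in $AdS_5$. This part was resummed in [4] and by Bonini, Fioravanti, Piscaglia and Rossi [5], who derived the pairing of fermions into mesons. The scalars decouple into the $O(6)$ sigma model [6]. Their series depends on the cross ratios $\tau,\sigma$ through
$$z=m_{gap}\sqrt{\tau^2+\sigma^2},\qquad m_{gap}\propto\lambda^{1/8}e^{-\sqrt\lambda/4}.$$
It is therefore needed for $z\to0$, where all particle numbers matter.

Even numbers of scalars form the singlet series $W_{\mathbf 1}$, and odd numbers form the sextet series $W_{\mathbf 6}$. Basso, Sever and Vieira [7] predicted $W_{\mathbf 1}\propto z^{-1/36}\log(1/z)^{-1/24}$ by a conformal field theory and renormalisation group argument. The evidence from the series itself consists of Monte Carlo data [7,8] and a cluster expansion [9,10], whose first two terms give $0.02765$ for the exponent. The extension to higher polygons in [5] takes the value $1/36$ as an input. For $W_{\mathbf 6}$, the closest result we know is Belitsky's Monte Carlo fit with up to five scalars [8].

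Here we sum both series. We construct a Hankel operator $H_\Phi$ whose symbol has a Gaussian random phase $\Phi$, with mean $z\sinh\theta+\alpha$. For every $z>0$ both series converge, and
$$W_{\mathbf 1}=W(0),\qquad W_{\mathbf 6}=-\tfrac12W'(0),\qquad W(\alpha)\equiv\big\langle\det(1+H_\Phi)\big\rangle . \tag{1.1}$$
We then prove that, as $L=\log(1/z)\to\infty$ and uniformly for real $|\alpha|\le 1/10$,
$$\log W(\alpha)=\frac7{36}L-\frac16\Big(1+\frac{2\alpha}\pi\Big)^2\Big(L+\frac14\log L\Big)+O(1). \tag{1.2}$$
This leads to the following two results, whose second forms hold at fixed cross ratios:
$$\log W_{\mathbf 1}=\frac L{36}-\frac{\log L}{24}+O(1)=\frac{\sqrt\lambda}{144}-\frac7{288}\log\lambda+O(1), \tag{1.3}$$
$$\frac{W_{\mathbf 6}}{W_{\mathbf 1}}=\frac1{3\pi}\Big(L+\frac14\log L\Big)+O\big(\sqrt{\log L}\big)=\frac{\sqrt\lambda}{12\pi}+O\big(\sqrt{\log\lambda}\big). \tag{1.4}$$
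Formula (1.3) establishes both exponents of [7] for the full series, with no input from conformal field theory. To our knowledge, (1.1), (1.2) and (1.4) are new. We take the $O(6)$ series as given and do not re-examine the decoupling of the scalars.

Several tools are borrowed. The residue expansion of Section 2.1 is the Young diagram method of [9,10]. Sums like (2.7) are familiar from the deformed Virasoro current and from sinh-Gordon form factors [11]. Auxiliary Gaussian fields were combined with Fredholm determinants by Korepin and Slavnov [12], and for mesons in [5]. Without the random field, our determinant is that of the Ising model [13]. The asymptotic analysis rests on an identity of Basor and Ehrhardt [14].

Section 2 treats the matrix factor, and Section 3 proves (1.1). Section 4 rewrites the determinant as a positive gas of kinks and extracts two inequalities. Section 5 uses them to prove (1.2) and (1.4). Two technical steps are left to the appendices.

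## 2 The scalar contribution to the hexagon

Set $u_j=2\theta_j/\pi$ and $u_{jl}=u_j-u_l$. The series $W_{\mathbf 1}$ and $W_{\mathbf 6}$ are the sums over even and odd $n$ of [7,8,9]
$$W^{(n)}=\frac1{n!}\int\prod_{j=1}^n\frac{d\theta_j}{2\pi}\,\mu\,e^{-z\cosh\theta_j}\prod_{j<l}\Pi(\theta_{jl})\;\Pi^{(n)}_{mat}(u), \tag{2.1}$$
where
$$\Pi(\theta)=\frac{8\theta}\pi\tanh\frac\theta2\,\left|\frac{\Gamma(\frac34+\frac{i\theta}{2\pi})}{\Gamma(\frac14+\frac{i\theta}{2\pi})}\right|^2,\qquad \mu=\frac{2\Gamma(\frac34)}{\sqrt\pi\,\Gamma(\frac14)} .$$
For $n=2m$ or $n=2m+1$, the matrix factor is an integral over $m$ real roots $a$, $2m$ real roots $b$ and $m$ real roots $c$ [3]:
$$\Pi^{(n)}_{mat}=\frac1{(2m)!\,m!^2}\int\frac{d^ma\,d^{2m}b\,d^mc}{(2\pi)^{4m}}\,\frac{\prod_{j<l}g(a_{jl})\prod_{j<l}g(b_{jl})\prod_{j<l}g(c_{jl})}{\prod_{j,l}f(a_j-b_l)\prod_{j,l}f(c_j-b_l)\prod_{j,l}f(u_j-b_l)} . \tag{2.2}$$
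Here $f(u)=u^2+\frac14$ and $g(u)=u^2(u^2+1)$. We work with the reduced factor
$$M_n=\Pi^{(n)}_{mat}\prod_{j<l}(u_{jl}^2+1).$$

### 2.1 The matrix factor

The integral over the $a$ roots equals $2^mm!\,\mathrm{Pf}\big(b_{jl}/(b_{jl}^2+1)\big)/\prod_{j<l}b_{jl}$, and so does the one over the $c$ roots [10,5]. Hence
$$\Pi^{(n)}_{mat}=\frac1{(2m)!}\int\frac{d^{2m}b}{(2\pi)^{2m}}\,\frac{R(b)\prod_{j<l}b_{jl}^2}{\prod_{j,l}f(u_j-b_l)},\qquad R=4^m\prod_{j<l}\frac{b_{jl}^2+1}{b_{jl}^2}\;\mathrm{Pf}^2\Big(\frac{b_{jl}}{b_{jl}^2+1}\Big). \tag{2.3}$$
The function $R$ is symmetric, regular at $b_{jl}=0$, and vanishes as $b_1\to\infty$. It is bounded when all differences stay away from $\pm i$, where it has simple poles:
$$\operatorname*{Res}_{b_1=b_2-i}R=2i\,R(b_3,\dots)\prod_{l\ge3}S_1(b_{1l}),\qquad S_1(u)=\frac{(u-i)(u+2i)}{u(u+i)} . \tag{2.4}$$

Raise all the $b$ contours together. At height $1/2$, each $u_j$ can capture one root at $u_j+i/2$. At height $3/2$, such a root can capture a second one at $u_j+3i/2$. There are no higher poles, because $\prod b_{jl}^2$ cancels those of $S_1$. If $k\ge1$ roots remain free at height $T$, their integral is $O(T^{-k^2})$ by power counting, and it drops out.

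Let $A_r$ be the set of rapidities that capture $r$ roots. The two possible roots of $u_j$ couple to $u_l$ through $f=u_{jl}(u_{jl}+i)$ and $f=(u_{jl}+i)(u_{jl}+2i)$. The factors involving only one rapidity equal 1. Collecting the rest with (2.4) gives
$$M_n=\sum_{|A_0|-|A_2|=n-2m}R(u_{A_1})\prod_{A_2A_2,\;A_0A_0}(u_{jl}^2+1)\prod_{A_2A_1,\;A_1A_0}\frac{u_{jl}-i}{u_{jl}}\prod_{A_2A_0}\frac{u_{jl}-i}{u_{jl}(u_{jl}+i)(u_{jl}+2i)} . \tag{2.5}$$
The label $A_rA_s$ means $j\in A_r$ and $l\in A_s$, with each pair counted once.

### 2.2 Poles and residues

The simple poles of (2.5) at $u_{jl}=0$ cancel by symmetry.

**• The point $u_1=u_2-i$.** Terms with $1\in A_2$, $2\in A_0$ have a pole with residue $-2i$. Terms with $1,2\in A_1$ have one with residue $+2i$. Put $v=u_{1l}$. In both kinds of term, a third particle $l$ contributes the factor
$$\frac{v+2i}{v}\quad(l\in A_2),\qquad S_1(v)\quad(l\in A_1),\qquad\frac{v-i}{v+i}\quad(l\in A_0).$$
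The poles therefore cancel.

**• The point $u_1=u_2-2i$.** Only terms with $1\in A_2$, $2\in A_0$ are singular. A third particle now contributes the same factor in all three sets, so
$$\operatorname*{Res}_{u_1=u_2-2i}M_n=\frac{3i}2\,M_{n-2}\prod_{l\ge3}S(u_{1l}),\qquad S(u)=\frac{(u-i)(u+3i)}{u(u+2i)} . \tag{2.6}$$

**• The limit $u_1\to\infty$.** Power counting in (2.5) gives $M_n\to0$ for even $n$. For odd $n$ the terms with $1\in A_0$ survive, and $M_n\to M_{n-1}$.

### 2.3 A sum over signs

Define
$$Y_n(u;\alpha)=\sum_{\epsilon_1,\dots,\epsilon_n=\pm}\;\prod_j i\epsilon_je^{i\epsilon_j\alpha}\prod_{\epsilon_j=+,\;\epsilon_l=-}S(u_{jl}). \tag{2.7}$$
This one function contains both matrix factors:
$$Y_n=M_n+O(\alpha^2)\quad(n\text{ even}),\qquad Y_n=-2\alpha M_n+O(\alpha^2)\quad(n\text{ odd}). \tag{2.8}$$

To see this, note that $Y_n$ is symmetric, so its only poles are simple ones at $u_{jl}=\pm2i$. It satisfies (2.6), because $\operatorname{Res}_{u=-2i}S=3i/2$ and $S(-u-2i)=S(u)$. As $u_1\to\infty$ it tends to $-2\sin\alpha\,Y_{n-1}$. By induction from $Y_0=M_0=1$, the two sides of (2.8) have the same poles, residues and limit in $u_1$, modulo $\alpha^2$. Liouville's theorem gives (2.8).

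For example, $Y_2(u;0)=S(u_{12})+S(u_{21})-2=6/(u_{12}^2+4)$, which is the known two-scalar factor.

## 3 Resummation: from the OPE to a Hankel determinant

### 3.1 The Gaussian field

With $t=\theta/2\pi$, let
$$w(\theta)=\prod_\pm\frac{\Gamma(\frac34\pm it)\,\Gamma(1\pm it)}{\Gamma(\frac12\pm it)\,\Gamma(\frac54\pm it)} .$$
The shift and reflection formulas for $\Gamma$ give
$$\frac{\Pi(\theta)}{u^2+1}=w(\theta)\tanh^2\frac\theta2,\qquad\mu=\frac{\sqrt{w(0)}}2,\qquad w(\theta)\,w(\theta+i\pi)=\frac1{S(u)} . \tag{3.1}$$
The last identity ties the dynamical factor to the matrix factor.

We use the same letter for an even kernel and its convolution operator, and a hat for the Fourier transform. Put $y=e^{-\pi|\omega|/2}$ and
$$K(\theta)=\log\coth^2\frac\theta2,\qquad\hat K=\frac{2\pi}\omega\tanh\frac{\pi\omega}2,\qquad\kappa=\frac{y^2}{1+y},\qquad\hat\Sigma=\frac\kappa{\hat K} . \tag{3.2}$$
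Since $\kappa\le y/2$ and $x\coth x\le e^x$ for $x>0$,
$$0<\hat K\le\hat K(0)=\pi^2,\qquad0<\hat\Sigma\le\hat\Sigma(0)=\frac1{2\pi^2} . \tag{3.3}$$

Let $X(\theta)$ be the real Gaussian field with mean $\alpha/\pi^2$ and covariance $\Sigma$. The phase in (1.1) is
$$\Phi=z\sinh\theta+KX . \tag{3.4}$$
Its covariance $C=K\Sigma K$ is
$$C(\theta)=2\int_0^\infty\frac{d\omega}\omega\,\frac{y^2(1-y)}{1+y^2}\cos\omega\theta=\sum_{k\ge0}(-1)^k\log\frac{u^2+(2k+3)^2}{u^2+(2k+2)^2}=-\log w(\theta). \tag{3.5}$$

Let $\mathcal X$ be the class of real functions that extend holomorphically to $|\mathrm{Im}\,\theta|\le1$ and are $O(|\theta|^{1/2})$ there at infinity. Since $\hat\Sigma=O(|\omega|e^{-\pi|\omega|})$, the field $X$ is holomorphic for $|\mathrm{Im}\,\theta|<\pi/2$. By stationarity and the Borel–Cantelli lemma, $X\in\mathcal X$ almost surely.

### 3.2 The Fredholm determinant

To a real phase $\Phi$ attach the symbol $\psi(\pm e^\theta)=e^{\pm i\Phi(\theta)}$. Let $H_\Phi$ be the operator on $L^2(0,\infty)$ with kernel
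$$H_\Phi(s,s')=\int_{\mathbb R}\frac{dx}{2\pi}\,\psi(x)\,e_x(s)\,e_x(s'),\qquad e_x(s)=e^{ixs}. \tag{3.6}$$
It is a self-adjoint contraction, because $|\psi|=1$ and $\psi(-x)=\overline{\psi(x)}$. When it is trace class we write $D(\Phi)=\det(1+H_\Phi)\ge0$.

For the phase (3.4), rotate the two half-lines to $x=\epsilon e^{\theta+i\epsilon\eta}$, with $\epsilon=\pm$ and $0<\eta\le1$. There $\|e_x\|^2=1/(2e^\theta\sin\eta)$. Thus (3.6) becomes a convergent integral of rank-one operators, and
$$\|H_\Phi\|_1\le\frac1{4\pi\sin\eta}\sum_\epsilon\int d\theta\,e^{-z\sin\eta\cosh\theta}\,\big|e^{i\epsilon KX(\theta+i\epsilon\eta)}\big| . \tag{3.7}$$
The symbol $e^{iz(x-1/x)/2}$ is bounded and holomorphic in the upper half plane, so $H_{z\sinh\theta}=0$. We may therefore replace $e^{i\epsilon KX}$ by $e^{i\epsilon KX}-1$, both in the rank-one integral and in (3.7).

The variance of $\mathrm{Im}\,KX(\theta+i\eta)$ is $O(\eta^2)$. Take $\eta=n^{-1/2}$ in (3.7) and apply Minkowski's inequality:
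$$\langle\|H_\Phi\|_1^n\rangle^{1/n}\le c\sqrt n\,(1+|L|+\log n),\qquad\text{hence}\qquad\langle e^{p\|H_\Phi\|_1}\rangle\le e^{c_p(1+L^2)} . \tag{3.8}$$
These bounds also hold for bounded complex $\alpha$. So we can average the Fredholm series term by term, and $W(\alpha)$ is entire.

Since $\int_0^\infty e_xe_{x'}\,ds=i/(x+x')$, the Cauchy determinant gives the $n$-th term of $D(\Phi)$ as
$$\frac1{n!}\sum_{\epsilon_j=\pm}\int\prod_j\frac{d\theta_j}{4\pi}\,i\epsilon_je^{i\epsilon_j\Phi(\vartheta_j)}\prod_{j<l}\Big(\tanh^2\frac{\vartheta_{jl}}2\Big)^{\epsilon_j\epsilon_l},\qquad\vartheta_j=\theta_j+i\epsilon_j\eta .$$
By (3.5), the fluctuations of $\Phi$ average to $w(0)^{n/2}\prod_{j<l}w(\vartheta_{jl})^{\epsilon_j\epsilon_l}$.

After averaging we can raise $\eta$ to $\pi/2$, because $w(\theta)\tanh^2(\theta/2)$ has no zeros for $0<\mathrm{Im}\,\theta\le\pi$. The factor $e^{i\epsilon z\sinh\vartheta}$ becomes $e^{-z\cosh\theta}$. By (3.1), each particle acquires the weight $\mu\,d\theta/2\pi$, and each pair acquires $\Pi(\theta_{jl})/(u_{jl}^2+1)$. A pair with $\epsilon_j=+$, $\epsilon_l=-$ acquires the extra factor $S(u_{jl})$. Therefore
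$$W(\alpha)=\sum_{n\ge0}\frac1{n!}\int\prod_j\frac{d\theta_j}{2\pi}\,\mu\,e^{-z\cosh\theta_j}\prod_{j<l}\frac{\Pi(\theta_{jl})}{u_{jl}^2+1}\;Y_n(u;\alpha). \tag{3.9}$$
Together with (2.8), this proves (1.1) and the convergence of both series.

## 4 The emergence of kinks

### 4.1 A positive representation

Write $(\cdot,\cdot)$ for the scalar product in $L^2(d\theta)$, and put $\phi=2\arctan e^\theta$. Call a phase *regular* if, for some integer $n\ge1$, the difference $\Phi-2n\phi$ is a smooth odd $2\pi$-periodic function of $\phi$, up to a constant in $2\pi\mathbb Z$. A *test function* $k(\theta)$ is real and piecewise smooth, and decays with its derivatives faster than any exponential.

For each regular phase there is a finite positive measure $\nu_\Phi$ on nondecreasing step functions $\mathcal N:\mathbb R\to2\pi\mathbb Z$ such that, for all test functions,
$$D(\Phi+Kk)=e^{-\frac12(k,Kk)}\int d\nu_\Phi(\mathcal N)\;e^{(k,\;\mathcal N-\Phi-\pi/2)} . \tag{4.1}$$
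We call the jumps of $\mathcal N$ kinks. In addition,
$$D(\Phi+Kk)\le\exp\Big[-\frac1{2\pi}\int\sin(\Phi+Kk)\,d\theta\Big]. \tag{4.2}$$

To prove these formulas, set $\zeta=(1+ix)/(1-ix)=e^{i\phi}$. Use the Laguerre basis of $L^2(0,\infty)$, whose Fourier transforms are $\sqrt2\,\zeta^j/(1-ix)$. In this basis $H_\Phi$ is the matrix of Fourier coefficients $\big((1/\psi)_{j+l+1}\big)_{j,l\ge0}$.

Let $V=2\sum_{j\ge1}V_j\cos j\phi$ be real and lie in the Besov class $B^1_1$. This class contains the continuous, piecewise smooth functions. For $\Phi=2n\phi+2\sum V_j\sin j\phi$, the Basor–Ehrhardt identity [14, Propositions 3.3 and 4.1, case (I)] reads
$$D(\Phi)=\exp\Big[-\sum_{j\ \mathrm{odd}}V_j-\frac12\sum_jjV_j^2\Big]\,\det\Big((e^V)_{j-l}+(e^V)_{j+l+1}\Big)_{0\le j,l<n} . \tag{4.3}$$
The matrix entries equal $\frac2\pi\int_0^\pi e^V\cos[(j+\frac12)\phi]\cos[(l+\frac12)\phi]\,d\phi$. By Andréief's formula, the determinant is the average of $\exp\sum_{j=1}^nV(\theta_j)$ over a probability measure independent of $V$. Define $\mathcal N(\theta)=2\pi\,\#\{j:\theta_j<\theta\}$.

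Now add $Kk$ to the phase. The function
$$2i\int k(\theta')\log\frac{e^{\theta'}+x}{e^{\theta'}-x}\,d\theta'$$
is holomorphic in the upper half plane. At $x=e^\theta$ its imaginary part is $Kk$ and its real part is $-2\pi\int_{-\infty}^\theta k$. Subtracting its value at $x=i$ gives the change in $V$:
$$\delta V(\theta)=2\pi\int_\theta^\infty k-2(k,\phi).$$
Consequently
$$\sum_j\delta V(\theta_j)=(k,\mathcal N-2n\phi),\qquad\sum_{j\ \mathrm{odd}}\delta V_j=\frac\pi2\int k,$$
$$\sum_jjV_j\,\delta V_j=(k,\Phi-2n\phi),\qquad\sum_jj\,(\delta V_j)^2=(k,Kk).$$
Substitution in (4.3) gives (4.1). A constant multiple of $2\pi$ in $\Phi$ is absorbed into $\mathcal N$.

For (4.2), use $\det(1+H)\le e^{\mathrm{Tr}H}$. The diagonal entries of $H_\Phi$ are $\frac1\pi\mathrm{Re}\int_0^\pi(e^{i\Phi}-1)e^{i(2j+1)\phi}d\phi$. By the Riemann–Lebesgue lemma they sum to $-\frac1{2\pi}\int_0^\pi\sin\Phi\,d\phi/\sin\phi$, and $d\phi/\sin\phi=d\theta$. The same computation applies to $\Phi+Kk$.

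### 4.2 Two inequalities

We derive two consequences for regular phases. Appendix A extends both to every phase (3.4) with $X\in\mathcal X$. From now on $L$ denotes the integer part of $\log(1/z)$, which does not affect (1.2)–(1.4).

**• Convexity.** Formula (4.1) is a Laplace transform of a positive measure. Hence
$$t\mapsto e^{\frac12t^2(v,Kv)}\,D(\Phi+tKv)\quad\text{is log-convex}. \tag{4.4}$$
After the extension, this holds for all $v\in\mathcal X\cap L^2$.

**• A sum over gaps.** Let $I=[p,q]\subset[-L,L]$ have integer endpoints $p\le q$. Put
$$d=2L-|I|,\qquad h=\frac1{2\pi}\big(1_{(q+1,L)}-1_{(-L,p-1)}\big),\qquad k=h-X_I,$$
where $X_I=X1_I$ and reversed intervals are empty.

Since $\mathcal N$ is monotone, there is always such an $I$ for which $\mathcal N\le-2\pi$ on $(-L,p-1)$, $\mathcal N=0$ on $(p,q)$, and $\mathcal N\ge2\pi$ on $(q+1,L)$. For that interval $(k,\mathcal N)\ge d-2$. Hence $1\le\sum_Ie^{2-d+(k,\mathcal N)}$. Integrate against $\nu_\Phi$ and use (4.1) and (4.2):
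$$D(\Phi)\le\sum_I\exp\Big[2-d+\tfrac12(k,Kk)+\big(k,\Phi+\tfrac\pi2\big)-\frac1{2\pi}\int\sin(\Phi+Kk)\,d\theta\Big]. \tag{4.5}$$

## 5 The strong coupling limit

In this section $c$ denotes positive constants independent of $L$, $I$ and real $|\alpha|\le1/10$. Define
$$\mathcal S[v]=\tfrac12(v,Kv)+\frac\pi2\int v,\qquad Z_I=\big\langle e^{-\mathcal S[X_I]}\big\rangle .$$
We compute $Z_I$, and then show that $W(\alpha)/Z_{[-L,L]}$ lies between two positive constants.

### 5.1 The Gaussian integral

With $\ell=|I|$ and $\beta=\alpha+\pi/2$, the result is
$$\log Z_I=\Big(\frac7{72}-\frac{\beta^2}{3\pi^2}\Big)\ell-\frac{\beta^2}{6\pi^2}\log(1+\ell)+O(1). \tag{5.1}$$
For $\ell=2L$ this is the right side of (1.2).

Let $K_I$ and $\Sigma_I$ be the compressions to $L^2(I)$. By (3.3), $\|K_I\Sigma_I\|\le1/2$. On $I$ we have
$$K_I1=\pi^2-\rho,\qquad\Sigma_I1=\frac1{2\pi^2}-r,$$
where $r=\Sigma1_{I^c}$ and $\rho=1_IK1_{I^c}+1_{I^c}K1_I$. The function $\rho$ is bounded in $L^1\cap L^\infty$.

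The cusp $\hat\Sigma=\frac1{2\pi^2}\big(1-\frac{3\pi}4|\omega|+\dots\big)$ gives $\Sigma(\theta)=3/(8\pi^2\theta^2)+O(|\theta|^{-3})$. So $r$ is bounded in $L^2(I)$, and
$$T\equiv\int_Ir=\frac3{4\pi^2}\log(1+\ell)+O(1). \tag{5.2}$$

Expand around the mean of $X$, and put $s=\beta-\alpha\rho/\pi^2$ and $G=\Sigma_I(1+K_I\Sigma_I)^{-1}$. Gaussian integration gives
$$\log Z_I=-\frac{\beta^2-\pi^2/4}{2\pi^2}\,\ell-\frac12\log\det(1+K_I\Sigma_I)+\frac12(s,Gs)+O(1). \tag{5.3}$$
By Appendix B, the logarithm of the determinant equals, up to $O(1)$,
$$\ell\int\frac{d\omega}{2\pi}\log(1+\kappa)=\frac{2\ell}{\pi^2}\int_0^1\frac{dy}y\log\frac{1-y^3}{1-y^2}=\frac\ell{18} .$$
For the last term take the constant $v_0=2\beta/3$. Then $s-(1+K_I\Sigma_I)v_0$ is bounded in $L^2(I)$. Since $G$ is symmetric and bounded,
$$\begin{aligned}(s,Gs)&=2(s,\Sigma_Iv_0)-\big((1+K_I\Sigma_I)v_0,\Sigma_Iv_0\big)+O(1)\\&=\frac{4\beta^2}3\Big(\frac\ell{2\pi^2}-T\Big)-\frac{4\beta^2}9\Big(\frac{3\ell}{4\pi^2}-2T\Big)+O(1)\\&=\frac{\beta^2}{3\pi^2}\big(\ell-\log(1+\ell)\big)+O(1).\end{aligned}$$
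Substitution in (5.3) proves (5.1).

We also need the tilted average $\langle\cdot\rangle_I=\langle\,\cdot\;e^{-\mathcal S[X_I]}\rangle/Z_I$. Under it $X$ is Gaussian, with covariance at most $\Sigma$ and mean
$$\langle X\rangle_I=\frac\alpha{\pi^2}-\Sigma\,1_I(1+K_I\Sigma_I)^{-1}s .$$
The vector $(1+K_I\Sigma_I)^{-1}s$ differs from $v_0$ by a function bounded in $L^2(I)$. Hence
$$\sup_{|\mathrm{Im}\,\theta|\le1}\langle|X(\theta)|^2\rangle_I\le c,\qquad\big\|\langle X\rangle_I-\alpha/\pi^2\big\|_{L^2(I^c)}\le c . \tag{5.4}$$

### 5.2 The upper bound

Inserting $k=h-X_I$ in (4.5), we find
$$\begin{aligned}\tfrac12(k,Kk)+(k,\Phi+\tfrac\pi2)={}&-\mathcal S[X_I]-(X_I,KX_{I^c})+(Kh,X_{I^c})-(X_I,z\sinh\theta)\\&+\tfrac12(h,Kh)+(h,\tfrac\pi2+z\sinh\theta).\end{aligned}$$
The second line is at most $d/8+d/4+c$.

Put $F=K(X+k)=K(X_{I^c}+h)$, and split the integral of $\sin(z\sinh\theta+F)$ into three regions.

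- On $I$, the bound $|\sin x|\le|x|$ gives at most $c+\int_{I^c}\rho|X|$.
- On $[-L-1,L+1]\setminus I$, the integral is at most $d+2$ in modulus.
- On $|\theta|>L+1$, integration by parts gives at most $c+\int|F'|/(z\cosh\theta)$.

The exponent in (4.5) is therefore at most
$$c-\Big(\frac58-\frac1{2\pi}\Big)d-\mathcal S[X_I]+U_1+U_2+U_3,$$
where $U_1=-(X_I,KX_{I^c})$, $U_2=(Kh,X_{I^c})$ and
$$U_3=\int_Iz\cosh\theta\,|X|+\int_{I^c}\rho|X|+\int_{|\theta|>L+1}\frac{|F'|}{z\cosh\theta} .$$
We bound $\langle e^{U_1+U_2+U_3}\rangle_I$ by Hölder's inequality with three exponents equal to 3.

**• The quadratic term.** Write $U_1=-\frac12(X,QX)$, where $Q$ is the off-diagonal part of $K$ with respect to $I$ and $I^c$. Then $\|Q\|\le\|K-\pi^2/2\|\le\pi^2/2$. Positivity of the kernel of $K$ also gives $-\rho\le Q\le\rho$. Sandwiched between square roots of the covariance, $3Q$ thus has norm at most $3/4$ and bounded trace norm. The mean of $X$ is bounded and $\rho$ is integrable, so $\langle e^{3U_1}\rangle_I\le c$.

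**• The linear term.** By (3.3), the variance of $U_2$ is at most $\frac1{2\pi^2}\cdot\pi^4\cdot\frac d{4\pi^2}=d/8$. By (5.4), its mean is at most $|\alpha|d/2\pi+c\sqrt d$. Thus
$$\langle e^{3U_2}\rangle_I^{1/3}\le\exp\Big[\frac{3d}{16}+\frac{|\alpha|d}{2\pi}+c\sqrt d\Big].$$

**• The remainder.** The term $U_3$ integrates the moduli of Gaussian variables with bounded second moments against a measure of bounded mass. Jensen's inequality gives $\langle e^{3U_3}\rangle_I\le c$.

Since $\frac58-\frac1{2\pi}-\frac3{16}-\frac1{20\pi}>\frac14$, we obtain $W(\alpha)\le c\sum_Ie^{-d/4}Z_I$. For $|\alpha|\le1/10$ the coefficient of $\ell$ in (5.1) is positive, so $Z_I\le c(1+d)Z_{[-L,L]}$. There are $d+1$ intervals with a given $d$. Hence
$$W(\alpha)\le c\,Z_{[-L,L]} . \tag{5.5}$$

### 5.3 The lower bound

Take $I=[-L,L]$. For a small constant $\delta$, put
$$\chi=e^{-\delta z\cosh\theta},\qquad v=\chi X,\qquad\Phi_0=\Phi-Kv .$$
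Let $H_0=H_{\Phi_0}$ and $\dot H=\partial_tH_{\Phi_0+tKv}|_{t=0}$. In the strip $|\mathrm{Im}\,\theta|\le1$, the Gaussian variable $K((1-\chi)X)$ has root mean square at most $c\min\big(1,\sqrt{\delta z\cosh\mathrm{Re}\,\theta}\big)$. The subtracted form of (3.7) then gives
$$\langle\|H_0\|_1\rangle_I\le c\sqrt\delta .$$
Fix $\delta$ so that $\|H_0\|_1\le1/2$ with probability at least $3/4$.

On that event, the tangent at $t=0$ to the logarithm of (4.4) gives
$$\log D(\Phi)+\tfrac12(v,Kv)\ge\log D(\Phi_0)+\mathrm{Tr}\,(1+H_0)^{-1}\dot H\ge-1+\mathrm{Tr}\dot H-2\|\dot HH_0\|_1 .$$
The rank-one integral, moved back to real $\theta$, gives $\mathrm{Tr}\dot H=-\frac1{2\pi}\int Kv\,\cos\Phi_0$. Since $\int Kv=\pi^2\int v$, we get $\log D(\Phi)\ge-\mathcal S[X_I]-1-E$, where
$$E=\big|\mathcal S[\chi X]-\mathcal S[X_I]\big|+\frac1{2\pi}\int|Kv|\,(1-\cos\Phi_0)+2\|\dot HH_0\|_1 .$$
Each term of $E$ has a bounded tilted average.

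- The first is bounded on average by $c\|\chi-1_I\|_{L^1}$.
- For the second, the root mean square of $Kv$ has a bounded integral over $|\theta|>L$. On $I$ we use $1-\cos\Phi_0\le|\Phi_0|$, whose root mean square is at most $c\sqrt{z\cosh\theta}$.
- For the third, Plancherel's theorem gives $\langle\|\dot He_x\|^2\rangle_I\le\|e_x\|^2\sup_\theta\langle(Kv)^2\rangle_I$. Insert the subtracted rank-one integral for $H_0$ and apply the Cauchy–Schwarz inequality.

By Markov's inequality, $D(\Phi)e^{\mathcal S[X_I]}\ge1/c$ with tilted probability at least $1/2$. Since $D\ge0$, it follows that $W(\alpha)\ge Z_{[-L,L]}/2c$. With (5.1) and (5.5), this proves (1.2) and hence (1.3).

### 5.4 The sextet

To obtain (1.4) we must differentiate (1.2), and convexity allows this. Introduce the wider cutoff
$$\tilde\chi=1-\exp\Big(-\frac{L^6}{z\cosh\theta}\Big),\qquad\tilde W(\alpha)=\langle D(\Phi+\alpha\tilde\chi)\rangle ,$$
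where $X$ now has mean zero.

On $\mathrm{Im}\,\theta=\pm1$, the integral of $|1-\tilde\chi|$ against the damping factor in (3.7) is at most $e^{-L^3/c}$. We also have the standard bound
$$|\det(1+A)-\det(1+B)|\le\|A-B\|_1\,e^{1+\|A\|_1+\|B\|_1}.$$
Estimate (3.8) applies to both operators. So $|\tilde W-W|\le e^{cL^2-L^3/c}$ for complex $|\alpha|\le1$, and we may replace $W$ by $\tilde W$, also in the derivative at $0$.

Let $v=(K+C)^{-1}\tilde\chi$. It lies in $\mathcal X\cap L^2$, because $\tilde\chi$ is holomorphic and decays exponentially for $|\mathrm{Im}\,\theta|\le3/2$. Since $\tilde\chi=Kv+K\Sigma Kv$, shifting $X$ by $\alpha\Sigma Kv$ gives
$$e^{\frac12\alpha^2(v,\tilde\chi)}\,\tilde W(\alpha)=\Big\langle e^{\alpha(Kv,X)}\,e^{\frac12\alpha^2(v,Kv)}\,D(\Phi+\alpha Kv)\Big\rangle .$$
By (4.4), the right side is an average of log-convex functions. Its logarithm $\mathcal F(\alpha)$ is therefore convex.

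The symbol of $(K+C)^{-1}$ is $2/(3\pi^2)+O(|\omega|)$. The Fourier transform of $\tilde\chi$ is bounded by $\min(cL,2/|\omega|)$. Moreover $\|\tilde\chi'\|_2\le c$ and $\|\tilde\chi\|_2^2=2L+O(\log L)$. Hence
$$\tfrac12(v,\tilde\chi)=\frac{2L}{3\pi^2}+O(\log L).$$
This cancels the term $\alpha^2L$ in (1.2), leaving
$$\mathcal F(\alpha)-\mathcal F(0)=-\frac{2\alpha}{3\pi}\Big(L+\frac14\log L\Big)+O(1+\alpha^2\log L).$$
By convexity, $\mathcal F'(0)$ lies between the slopes of the chords to $\alpha=\pm(\log L)^{-1/2}$. Up to a negligible error $\mathcal F'(0)=-2W_{\mathbf 6}/W_{\mathbf 1}$, and (1.4) follows.

## 6 Conclusions and perspectives

The scalar series of the hexagon is now summed in both R-charge channels. This complements the resummation of gluons and mesons in [4,5]. Both exponents of [7] come from one Gaussian integral, and the $\log L$ term comes from the cusp of $\hat\Sigma$ at zero frequency.

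The combination $L+\frac14\log L$ in (1.4) is proportional to the two-loop inverse running coupling of the $O(6)$ model. It was not put in by hand. It is the reason why the $\log\lambda$ term cancels in $W_{\mathbf 6}/W_{\mathbf 1}$.

Two questions remain open. First, we have bounded the $O(1)$ term in (1.3), but we have neither shown that it converges nor computed it. Second, our proof covers only the hexagon. It supplies the constants $J_6=1/36$ and $s_6=-1/24$ that enter the polygon formulas of [5], but it does not prove the dependence on the number of sides proposed there.

## A Removing the regularisation

For $X\in\mathcal X$, consider the regular phases
$$\Phi_{n,\varepsilon}=\Psi_n+K(\chi_\varepsilon X),\qquad\Psi_n=4n\arctan\frac{z\sinh\theta}{4n},\qquad\chi_\varepsilon=e^{-\varepsilon\cosh\theta}.$$
The symbol of $\Psi_n$ is a finite Blaschke product in $x$. So $H_{\Psi_n}=0$, and the symbol is bounded by 1 on the rotated rays, where it tends to $e^{iz(x-1/x)/2}$.

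On those rays $K(\chi_\varepsilon X)$ decays exponentially in $\theta$, and it is $O(|\theta|^{1/2})$ uniformly in $\varepsilon$. Apply dominated convergence to the subtracted rank-one integral, first as $n\to\infty$ and then as $\varepsilon\to0$. This gives $H_{\Phi_{n,\varepsilon}}\to H_\Phi$ in trace norm. Taking $k=t\chi_\varepsilon v$ in (4.1) and passing to the limit proves (4.4).

For (4.5) we keep the functions $k$ fixed, and we also need the sine integrals to converge. On $|\theta|\le L+1$ the convergence is uniform. On $|\theta|>L+1$, subtract the odd function $\sin\Psi_n$. The integrand becomes the imaginary part of
$$e^{i\Psi_n}\big(e^{iK(\chi_\varepsilon X+k)}-1\big),$$
which is holomorphic there. Move the two tails to $\mathrm{Im}\,\theta=1$, take the limits by dominated convergence, and move them back. The result is the improper integral in (4.5).

## B The truncated determinant

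Let $P$ be multiplication by $1_I$, and let $A_1,\dots,A_{2n}$ be alternately $K$ and $\Sigma$. Then
$$PA_1\cdots A_{2n}P-(K_I\Sigma_I)^n=\sum_{j=1}^{2n-1}PA_1P\cdots PA_j\,(1-P)\,A_{j+1}\cdots A_{2n}P .$$
The Hilbert–Schmidt norms obey $\|[P,A_j]\|_2^2\le2\int|\theta|A_j(\theta)^2d\theta<\infty$. In each term, $PA_j(1-P)$ supplies one such commutator. Commuting $P$ through $A_{j+1}\cdots A_{2n}$ supplies another. Since $\|K\|\,\|\Sigma\|=1/2$, the sum has trace norm at most $cn^22^{-n}$. Summing the series of the logarithm gives
$$\log\det(1+K_I\Sigma_I)=\mathrm{Tr}\,P\log(1+K\Sigma)P+O(1)=\ell\int\frac{d\omega}{2\pi}\log(1+\kappa)+O(1).$$

## References

[1] L. F. Alday, D. Gaiotto, J. Maldacena, A. Sever, P. Vieira, *An Operator Product Expansion for polygonal null Wilson loops*, arXiv:1006.2788.

[2] B. Basso, A. Sever, P. Vieira, *Space-time S-matrix and flux-tube S-matrix at finite coupling*, arXiv:1303.1396.

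[3] B. Basso, A. Sever, P. Vieira, *Hexagonal Wilson loops in planar $\mathcal N=4$ SYM theory at finite coupling*, arXiv:1508.03045.

[4] D. Fioravanti, S. Piscaglia, M. Rossi, *Asymptotic Bethe Ansatz on the GKP vacuum as a defect spin chain*, arXiv:1503.08795.

[5] A. Bonini, D. Fioravanti, S. Piscaglia, M. Rossi, *Fermions and scalars in $\mathcal N=4$ Wilson loops at strong coupling and beyond*, arXiv:1807.09743.

[6] L. F. Alday, J. Maldacena, *Comments on operators with large spin*, arXiv:0708.0672.

[7] B. Basso, A. Sever, P. Vieira, *On the collinear limit of scattering amplitudes at strong coupling*, arXiv:1405.6350.

[8] A. V. Belitsky, *Nonperturbative enhancement of superloop at strong coupling*, arXiv:1512.00555.

[9] A. Bonini, D. Fioravanti, S. Piscaglia, M. Rossi, *The contribution of scalars to $\mathcal N=4$ SYM amplitudes*, arXiv:1607.02084.

[10] A. Bonini, D. Fioravanti, S. Piscaglia, M. Rossi, *The contribution of scalars to $\mathcal N=4$ SYM amplitudes II*, arXiv:1707.05767.

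[11] J. Shiraishi, H. Kubo, H. Awata, S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, q-alg/9507034; S. Lukyanov, *Form factors of exponential fields in the sine-Gordon model*, hep-th/9703142.

[12] V. E. Korepin, N. A. Slavnov, *The determinant representation for quantum correlation functions of the sinh-Gordon model*, hep-th/9801046.

[13] C. A. Tracy, *Asymptotics of a $\tau$-function arising in the two-dimensional Ising model*, Commun. Math. Phys. 142 (1991) 297.

[14] E. L. Basor, T. Ehrhardt, *Determinant computations for some classes of Toeplitz-Hankel matrices*, arXiv:0804.3073.
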